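\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lsp}{\operatorname{span}}

\title[KMS states and periodicity]{KMS states and periodicity for product systems and infinite higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

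\begin{document}

\begin{abstract}
We classify the extremal KMS states and weights, gauge-invariant or not, for quasi-free dynamics on the Cuntz-Pimsner algebra of a regular product system over $\NN^k$. They are indexed by an extremal harmonic trace and a character of a periodicity group attached to that trace. When the trace is recurrent, this group records the natural isomorphisms between fibres of the system. This extends a theorem of an Huef, Laca, Raeburn and Sims from finite $k$-graphs to recurrent ones with arbitrary twists, and answers a question of Afsar and Sims. The extension to all infinite graphs is false: we find a strongly connected $2$-graph whose $C^*$-algebra is simple and has a circle of extremal KMS states.
\end{abstract}

\maketitle

\section{Introduction}

A $k$-graph is a category whose morphisms have degrees in $\NN^k$ and factorise uniquely according to their degrees. Kumjian and Pask attached to each row-finite $k$-graph $\Lambda$ without sources a $C^*$-algebra $C^*(\Lambda)$ with a gauge action of $\TT^k$ \cite{KP}. Twisting the factorisation rules by a cocycle gives the algebras $C^*(\Lambda,c)$ of \cite{KPS}. Replacing the rules by unitary matrices leads to Cuntz-Pimsner algebras of product systems \cite{F}, for which there is in general no path space. The KMS states of these algebras need not be gauge-invariant, and those that are not detect periodicity.

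The model result is due to an Huef, Laca, Raeburn and Sims \cite[Theorem~7.1]{aHLRS}. For finite strongly connected $\Lambda$, they identified the KMS simplex of $C^*(\Lambda)$ with the state space of $C^*(\Per\Lambda)$, where $\Per\Lambda\subseteq\ZZ^k$ is the group of periods shared by all infinite paths. Their theorem has since been extended to generalised gauge actions \cite{FGLP}, to reducible graphs and Toeplitz algebras \cite{C1,C2}, and to classes of self-similar actions \cite{LY,ABRW}. In all these results the graph is finite. For infinite graphs, the groupoid theorems of Neshveyev \cite{N} and Christensen \cite{C1,C3} reduce the problem to finding the almost-everywhere isotropy of each quasi-invariant measure. For twisted finite graphs, Afsar and Sims described the KMS states by measurable fields of traces, and asked whether simplicity forces uniqueness \cite{AS}. For general product systems, Afsar, Larsen and Neshveyev classified the gauge-invariant KMS states and gave sufficient conditions for gauge invariance \cite{ALN}, following the rank-one theory of \cite{LN}.

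Here we find all the extremal KMS states and weights for regular product systems over $\NN^k$, and so in particular for all twisted row-finite $k$-graphs without sources. The classification needs no finiteness or connectivity, but its periodicity group depends on a trace. For strongly connected graphs we remove this dependence in two cases: when the trace is recurrent, and when the vertices fall into finitely many orbits under symmetries. For recurrent graphs the conclusion of \cite[Theorem~7.1]{aHLRS} holds in full, and so the question of Afsar and Sims has a positive answer. An example shows that the dependence cannot be removed in general.

\medskip

We introduce harmonic traces and recurrence in Section~\ref{sec:harm} and the periodicity groups in Section~\ref{sec:per}. The main result is Theorem~\ref{thm:main}, and we prove it in Sections~\ref{sec:centre}--\ref{sec:rec}. The key step is Lemma~\ref{lem:defect}, which replaces the measure estimates of \cite[\S8]{aHLRS}. It says that the squared distance from a central unitary to a fixed level of the algebra is a potential for the transfer operators. A recurrent system has no nonzero potentials, so the unitary lies at that level. Section~\ref{sec:cons} contains the applications and the counterexample, and Section~\ref{sec:gpd} compares our results with the groupoid approach.

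Several of our ideas have precedents. The organisation of KMS states by a compact symmetry group goes back to \cite{AHKT}, and we learned its use for $k$-graphs from \cite{C1}. Confining a commuting element to a finite level is reminiscent of Ocneanu's compactness argument \cite[Chapter~11]{EK}, although we have no commuting squares. In rank one, Thomsen studied KMS weights of graph algebras through recurrence and transience \cite{Th}, and Mukohara and Suzuki used $W^*$-completions of a correspondence to give a sufficient condition for gauge invariance \cite{MS}.

\section{Background}

\subsection{Product systems}
Throughout, $A$ is a separable $C^*$-algebra with an increasing approximate identity $(f_j)$ of projections, and $X=(X_p)_{p\in\NN^k}$ is a product system of essential $C^*$-correspondences over $X_0=A$. We assume that $X$ is \emph{regular}: the left actions are injective and by compact operators. The $X_p$ then embed in the Cuntz-Pimsner algebra $\Oo_X$ \cite{F,SY}, and we regard them as subspaces of it. The gauge action is given by $\gamma_z(\xi)=z^p\xi$ for $\xi\in X_p$.

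Put $Y_p=\bigcup_j f_jX_pf_j$. The letter $f$ always denotes a projection in $Y_0$. Since $f$ acts compactly on $X_p$, there is a finite set $\Ff\subseteq Y_p$ with $\sum_{\mu\in\Ff}\mu\mu^*=f$ in $\Oo_X$. We call $\Ff$ a \emph{frame of degree $p$ for $f$}. Let $\Dd_{m,n}=\lsp Y_mY_n^*$. Inserting frames shows that
\[
Y_{p+q}=\lsp Y_pY_q,\qquad Y_p^*Y_{p+q}\subseteq Y_q,\qquad \Dd_{m,n}\subseteq\Dd_{m+p,n+p},
\]
and that the $\Dd_{m,n}$ span a dense $*$-subalgebra $\Dd$ of $\Oo_X$. Its part of degree $g\in\ZZ^k$ is the directed union $\Dd_g=\bigcup_{m-n=g}\Dd_{m,n}$. Each $f\Dd_{p,p}f$ is a $C^*$-algebra.

\subsection{Higher-rank graphs}
We call $X$ \emph{discrete} if $A=c_0(V)$ for a countable set $V$ of \emph{vertices}. Then each $X_p(v,w):=1_vX_p1_w$ is a Hilbert space, and regularity says that $0<\sum_w\dim X_p(v,w)<\infty$. Orthonormal bases of the $X_p(v,w)$, for fixed $v$ and $p$, combine to give a frame for $1_v$. We call $X$ \emph{strongly connected} if for all $v,w$ some $X_p(v,w)$ is nonzero. In that case, factorising long loops shows that for each $w$ and $p$ some $X_p(v,w)$ is nonzero.

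Let $\Lambda$ be a row-finite $k$-graph without sources, and $c$ a normalised $\TT$-valued $2$-cocycle on $\Lambda$. Then $C^*(\Lambda,c)$ is universal for Cuntz-Krieger families with $s_\lambda s_\mu=c(\lambda,\mu)s_{\lambda\mu}$. The closed spans $X_p$ of $\{s_\lambda:\lambda\in\Lambda^p\}$ form a discrete product system with $V=\Lambda^0$ and $\Oo_X=C^*(\Lambda,c)$. There are many other discrete systems: for $k=2$, any unitary bimodule map $X_{e_1}\otimes_AX_{e_2}\to X_{e_2}\otimes_AX_{e_1}$ defines one \cite{FS}, and the twisted $2$-graphs correspond to monomial unitaries.

\subsection{Dynamics and KMS weights}
We fix a real $\beta\neq0$ and a \emph{quasi-free dynamics} $\alpha$, by which we mean a strongly continuous action of $\RR$ on $\Oo_X$ that fixes $A$ pointwise and preserves each $X_p$. Examples are the one-parameter subgroups of $\gamma$, the generalised gauge actions of \cite{FGLP}, and the trivial action, whose KMS states are the tracial states.

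If $\Ff$ is a frame of degree $p$ for $f$, then $t\mapsto\sum_{\mu\in\Ff}\alpha_t(\mu)\mu^*$ is a norm-continuous unitary group in $f\Dd_{p,p}f$. It commutes with $fAf$ and implements $\alpha$ on $fX_p$. So every element of $\Dd$ is entire. We write $\Delta^z=\alpha_{i\beta z}$ and $\Delta=\Delta^1$. On $fX_p$, the map $\Delta$ is left multiplication by a positive invertible $D\in f\Dd_{p,p}f$ that commutes with $fAf$.

A \emph{KMS functional} is a linear functional $\phi$ on $\Dd$ such that
\begin{equation}\label{eq:KMS}
\phi(ab)=\phi(b\Delta(a))\quad\text{for } a,b\in\Dd.
\end{equation}
Taking $b=f_j$ for large $j$ shows that $\phi=\phi\circ\Delta$. We call $\phi$ a \emph{KMS weight} if it extends to a positive functional on each $f_j\Oo_Xf_j$. By \cite[\S4]{C3}, these are the restrictions to $\Dd$ of the KMS$_\beta$ weights in the usual sense. The KMS$_\beta$ states are those with $\sup_j\phi(f_j)=1$. We give the cone of KMS weights the topology of pointwise convergence on $\Dd$. A nonzero element of a cone is \emph{extremal} if it spans an extreme ray.

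\section{Harmonic traces and recurrence}\label{sec:harm}

By a \emph{trace} we mean a positive tracial functional $\tau$ on $Y_0$. Given a frame $\Ff$ of degree $p$ for $f$, the formula $\Tr_\tau(b)=\sum_{\mu\in\Ff}\tau(\mu^*b\mu)$ defines a positive functional on $f\Dd_{p,p}f$. It satisfies $\Tr_\tau(\xi\eta^*)=\tau(\eta^*\xi)$, so it is tracial and independent of $\Ff$. Hence there is a trace $B_p\tau$ such that
\[
(B_p\tau)(a)=\Tr_\tau(aD)=\sum_{\mu\in\Ff}\tau(\mu^*a\Delta(\mu))\quad\text{for }a\in fAf.
\]
Multiplying frames gives $B_pB_q=B_{p+q}$. We write $B_i$ for $B_{e_i}$.

\begin{defn}
A trace $\tau$ is \emph{harmonic} if $B_i\tau=\tau$ for all $i$, and \emph{subinvariant} if $B_i\tau\le\tau$ for all $i$. A harmonic trace $\tau$ is \emph{recurrent} if every subinvariant trace $d\le\tau$ is harmonic.
\end{defn}

The next result is a version of results in \cite{LN,ALN}. We include a proof because we allow weights.

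\begin{prop}\label{prp:omega}
Every KMS weight restricts to a harmonic trace. Every harmonic trace $\tau$ extends to a unique gauge-invariant KMS weight $\omega_\tau$, and
\begin{equation}\label{eq:omega}
\omega_\tau(\xi\eta^*)=\tau(\eta^*\Delta(\xi))\quad\text{for }\xi,\eta\in Y_p.
\end{equation}
\end{prop}

\begin{proof}
If $\phi$ is a KMS weight and $a\in fAf$, then $\phi(a)=\sum_\mu\phi(a\mu\mu^*)=\sum_\mu\phi(\mu^*a\Delta(\mu))$. So $\phi|_{Y_0}$ is harmonic. Equation~\eqref{eq:KMS} forces \eqref{eq:omega}, which gives uniqueness.

Now let $\tau$ be harmonic. On $f\Dd_{p,p}f$, formula \eqref{eq:omega} defines the positive functional $\Tr_\tau(D^{1/2}\,\cdot\,D^{1/2})$. Writing $\xi\eta^*=\sum_\nu(\xi\nu)(\eta\nu)^*$ for a frame of degree $q$ replaces $\tau$ by $B_q\tau=\tau$, so these functionals are compatible. Composing with the average over $\gamma$ gives $\omega_\tau$, which is positive on each corner. For $\xi\in Y_p$, $\lambda\in Y_q$ and $\eta\in Y_{p+q}$, we have
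\[
\omega_\tau(\xi\lambda\eta^*)=\tau(\eta^*\Delta(\xi)\Delta(\lambda))=\omega_\tau(\lambda\eta^*\Delta(\xi)).
\]
So \eqref{eq:KMS} holds for $a\in Y_p$ and all $b$. Taking adjoints gives it for $a\in Y_p^*$, and the elements $a$ for which it holds form an algebra.
\end{proof}

When $X$ is discrete, a trace is a vector $\psi\in[0,\infty)^V$, and $B_p$ is the matrix whose $(v,w)$ entry is the trace of $\Delta$ on $X_p(v,w)$. For a $k$-graph with coordinate matrices $A_i$ and $\alpha_t=\gamma_{e^{itr}}$, we have $B_i=e^{-\beta r_i}A_i$. If $\psi$ is harmonic and strictly positive, then \eqref{eq:omega} shows that $\omega_\psi$ is faithful on $\Dd$.

\begin{lem}\label{lem:rec}
Let $X$ be discrete and strongly connected, and let $\psi\ne0$ be harmonic. Then $\psi$ is strictly positive, and it is recurrent if and only if every subinvariant vector is a multiple of $\psi$. If $V$ is finite, then $\psi$ is recurrent.
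\end{lem}

\begin{proof}
A subinvariant $y$ satisfies $y(v)\ge B_p(v,w)y(w)$, so it is either zero or strictly positive. The ``if'' assertion is clear. Suppose that $\psi$ is recurrent and $y$ is subinvariant. Fix $v$ and put $t=y(v)/\psi(v)$. Then $d=\min(y,t\psi)$ is subinvariant and dominated by $t\psi$, and hence is harmonic. So $t\psi-d$ is harmonic and vanishes at $v$, giving $y\ge t\psi$. Since $v$ was arbitrary, $y/\psi$ is constant. If $V$ is finite, put $t=\min y/\psi$. Then $y-t\psi$ is subinvariant and vanishes somewhere, so it is zero.
\end{proof}

\begin{rmk}
For strongly connected $1$-graphs this is the usual recurrence of a nonnegative matrix \cite[Chapter~6]{Sen}. For $k$-graphs it holds when $k^{-1}\sum_iB_i$ is recurrent, but it is weaker. For example, it holds for a cartesian product of any number of recurrent $1$-graphs, as one sees by working in one coordinate at a time.

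For general $A$, a harmonic $\tau$ is recurrent if it generates a factor representation of $A$, because then every trace $d\le\tau$ is a multiple of $\tau$. For a subgroup of the gauge action, it is also recurrent if $X$ comes from any self-similar action on a finite strongly connected $k$-graph. There Lemma~\ref{lem:rec} shows that the positive functional $d-B_id$ vanishes on the vertex projections, which sum to $1$.
\end{rmk}

\section{Periodicity of a harmonic trace}\label{sec:per}

Fix a nonzero harmonic trace $\tau$, and write $\omega=\omega_\tau$. Let $H$ be the Hilbert space obtained from $\Dd$ and the form $\langle a,b\rangle=\omega(a^*b)$, with norm $\|\cdot\|_2$. The algebra $\Oo_X$ acts on $H$ by left multiplication. Since $\omega$ is $\alpha$-invariant, \eqref{eq:KMS} gives $\|a\|_2=\|\Delta^{-1/2}(a)^*\|_2$. So right multiplication by $c\in\Dd$ is bounded too, and
\begin{equation}\label{eq:right}
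\|ac\|_2\le\|\Delta^{-1/2}(c)\|\,\|a\|_2,\qquad\langle ac,b\rangle=\langle a,b\Delta(c^*)\rangle.
\end{equation}
Let $H_g$ and $H_{m,n}$ be the closures in $H$ of $\Dd_g$ and $\Dd_{m,n}$, so that $H=\bigoplus_gH_g$. The space $L^2(X_p):=H_{p,0}$ is simply the completion of $Y_p$ for the form $\tau(\xi^*\eta)$.

From now on, when $g\in\ZZ^k$ is given, we write $m=g\vee0$ and $n=(-g)\vee0$. An \emph{intertwiner of degree $g$} is a bounded operator $\theta:L^2(X_n)\to L^2(X_m)$ that commutes with left and right multiplication by $Y_0$. For $p,r\in\NN^k$ it has an amplification
\[
\theta^{p,r}:H_{n+p,r}\to H_{m+p,r},\qquad\theta^{p,r}(\mu\xi\lambda^*)=\mu\theta(\xi)\lambda^*,
\]
where $\mu\in Y_p$, $\xi\in Y_n$ and $\lambda\in Y_r$. This is well defined and $\|\theta^{p,r}\|\le\|\theta\|$. Indeed, $\|\sum_i\mu_i\xi_i\lambda_i^*\|_2^2=\langle\xi,G\xi\rangle$, where $G$ is the positive operator matrix with entries $\zeta\mapsto\mu_i^*\mu_j\zeta\lambda_j^*\Delta(\lambda_i)$. These entries are multiplications by elements of $Y_0$, so $\theta$ intertwines the two versions of $G$, and hence their square roots. We write $\id_p\otimes\theta$ for $\theta^{p,0}$.

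\begin{defn}
An intertwiner $\theta$ of degree $g$ is \emph{harmonic} if
\begin{equation}\label{eq:harm}
\langle\eta,\theta\xi\rangle=\sum_{\nu\in\Ff}\big\langle\eta\Delta(\nu),(\id_p\otimes\theta)(\xi\nu)\big\rangle
\end{equation}
for $p=e_1,\dots,e_k$ and all $\xi\in Y_n$ and $\eta\in Y_m$. Here $\Ff$ is a frame of degree $p$ for some $f$ with $\xi f=\xi$. It is \emph{exact} if $\id_p\otimes\theta=\theta\otimes\id_p$ for all $p$, that is, if $(\id_p\otimes\theta)(\xi\nu)=\theta(\xi)\nu$ for $\xi\in Y_n$ and $\nu\in Y_p$. We put
\[
\Per\tau=\{g\in\ZZ^k:\text{there is a nonzero harmonic intertwiner of degree }g\}.
\]
\end{defn}

By \eqref{eq:right}, the right-hand side of \eqref{eq:harm} is $\langle\eta,\theta^{p,p}\xi\rangle$, so it does not depend on $\Ff$. Also by \eqref{eq:right}, exact intertwiners are harmonic. In words, $\theta$ is harmonic if we recover it by tensoring with the identity on the left and taking a weighted partial trace on the right.

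When $X$ is discrete, an intertwiner is a bounded family of matrices $X_n(v,w)\to X_m(v,w)$, indexed by the pairs with $\psi(w)>0$, and \eqref{eq:harm} is a system of linear equations in these matrices. Exactness does not involve $\psi$ or $\alpha$. So we define $\Per X$ to be the set of $g$ for which there are unitaries $\theta:X_n(v,w)\to X_m(v,w)$, for all $v,w$, such that $\id_p\otimes\theta=\theta\otimes\id_p$ for all $p$. Then $\Per X\subseteq\Per\psi$ for every nonzero harmonic $\psi$.

\begin{prop}\label{prp:central}
Let $X$ be discrete and strongly connected. Then $g\in\Per X$ if and only if there are $\theta_v\in1_v\Dd_{m,n}1_v$, not all zero, such that
\begin{equation}\label{eq:central}
\theta_v\mu=\mu\theta_w\quad\text{for all }p,v,w\text{ and }\mu\in X_p(v,w).
\end{equation}
In that case $\sum_v\theta_v$ is a multiple of a central unitary multiplier of $\Oo_X$.
\end{prop}

\begin{proof}
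Left multiplication identifies families $(\theta_v)$ with families of linear maps $X_n(v,w)\to X_m(v,w)$, and \eqref{eq:central} then says that $\theta\otimes\id_p=\id_p\otimes\theta$. Suppose that \eqref{eq:central} holds. Then $\theta_v=\sum_w\sum_\mu\mu\theta_w\mu^*$, where $\mu$ runs through an orthonormal basis of $X_p(v,w)$. Hence $\mu^*\theta_v=\theta_w\mu^*$. So the family $(\theta_v^*\theta_v)$ also satisfies \eqref{eq:central}. For a unit vector $\mu\in X_n(v,w)$, we find that $\theta_w^*\theta_w=\mu^*\theta_v^*\theta_v\mu\in\CC1_w$. By \eqref{eq:central} and strong connectivity, the scalar does not depend on $w$. The same applies to $\theta_w\theta_w^*$, and the result follows.
\end{proof}

For a strongly connected $k$-graph, let $\Per\Lambda$ be the set of differences $p-q$ such that the shifts $\sigma^p$ and $\sigma^q$ agree on $\Lambda^\infty$. The shifts are surjective, so $g\in\Per\Lambda$ if and only if $\sigma^m=\sigma^n$. As in \cite[Lemma~5.1]{aHLRS}, each $\nu\in\Lambda^n$ then has a unique partner $\bar\nu\in\Lambda^m$ such that $\bar\nu y=\nu y$ for all $y\in s(\nu)\Lambda^\infty$: take $\lambda\in\Lambda^mr(\nu)$ and put $\bar\nu=(\lambda\nu)(n,m+n)$. By symmetry, $\nu\mapsto\bar\nu$ is a bijection.

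\begin{prop}\label{prp:twist}
Let $X$ come from a strongly connected $k$-graph $\Lambda$ and a cocycle $c$. Then $g\in\Per X$ if and only if $g\in\Per\Lambda$ and there exists $b:\Lambda^n\to\TT$ such that
\begin{equation}\label{eq:b}
b(\nu)\,c(\lambda,\bar\nu)\,c(\lambda,\nu)^{-1}=b(\nu')\,c(\overline{\nu'},\lambda')\,c(\nu',\lambda')^{-1}
\end{equation}
whenever $\nu,\nu'\in\Lambda^n$ and $\lambda\nu=\nu'\lambda'$. In particular, $\Per X=\Per\Lambda$ when $c=1$.
\end{prop}

\begin{proof}
Let $\theta$ be an exact unitary, and suppose that $s_\mu$ occurs in $\theta(s_\nu)$. Take $\kappa\in s(\nu)\Lambda^p$. Then $s_{\mu\kappa}$ occurs in $(\theta\otimes\id_p)(s_{\nu\kappa})=(\id_p\otimes\theta)(s_{\nu\kappa})$, so $\mu\kappa$ and $\nu\kappa$ have the same initial segment of degree $p$. Thus $\mu y=\nu y$ for all $y\in s(\nu)\Lambda^\infty$. Every $\nu$ has such a $\mu$, so $g\in\Per\Lambda$ and $\theta(s_\nu)=b(\nu)s_{\bar\nu}$ for some $b:\Lambda^n\to\TT$. Now let $\theta$ be any map of this form, and let $\lambda\nu=\nu'\lambda'$ with $\lambda\in\Lambda^p$. Then $\lambda\bar\nu=\overline{\nu'}\lambda'$, and the two sides of \eqref{eq:b} are the coefficients of this path in $(\id_p\otimes\theta)(s_{\lambda\nu})$ and $(\theta\otimes\id_p)(s_{\lambda\nu})$.
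\end{proof}

\section{The statement of the main result}

A \emph{symmetry} of a discrete system is an automorphism of $\Oo_X$ that commutes with $\alpha$ and preserves each $X_p$; it permutes the vertices. We write $u_g$ for the canonical unitaries in a group $C^*$-algebra.

\begin{thm}\label{thm:main}
Let $X$ be a regular product system over $\NN^k$, let $\alpha$ be a quasi-free dynamics on $\Oo_X$, and let $\beta\neq0$.
\begin{enumerate}
\item[(a)] Let $\tau$ be an extremal harmonic trace. Then $\Per\tau$ is a subgroup of $\ZZ^k$, and it has a unitary representation $U$ in the centre of the von Neumann algebra generated by $\Oo_X$ on $H$, with each $U_g$ of degree $g$. For a state $\rho$ of $C^*(\Per\tau)$ and $a\in f\Dd_gf$, put
\[
\phi_{\tau,\rho}(a)=\begin{cases}\rho(u_g)\langle U_gf,a\rangle&\text{if }g\in\Per\tau,\\0&\text{otherwise.}\end{cases}
\]
Then $\rho\mapsto\phi_{\tau,\rho}$ is an affine homeomorphism of the state space of $C^*(\Per\tau)$ onto the set of KMS weights that restrict to $\tau$.
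\item[(b)] The extremal KMS weights are precisely the $\phi_{\tau,\chi}$, where $\tau$ is an extremal harmonic trace and $\chi$ is a character of $\Per\tau$.
\item[(c)] If $\tau$ is extremal and recurrent, then $g\in\Per\tau$ if and only if there is an exact unitary intertwiner $L^2(X_n)\to L^2(X_m)$.
\item[(d)] Let $X$ be discrete and strongly connected, and let $\psi$ be an extremal harmonic vector. Suppose that $\psi$ is recurrent, or that the symmetries have finitely many orbits in $V$. Then $\Per\psi=\Per X$, and the $U_g$ can be taken to be central unitary multipliers of $\Oo_X$.
\end{enumerate}
\end{thm}

The proof has three steps. In Section~\ref{sec:centre} we identify harmonic intertwiners with homogeneous central operators on $H$. In Section~\ref{sec:formula} we expand a KMS weight as a Fourier series in such operators, and obtain (a) and (b). In Section~\ref{sec:rec} we measure how far a central unitary is from being an intertwiner, and obtain (c) and (d).

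\begin{rmk}
Let $\Lambda$ be finite and strongly connected, and take the preferred dynamics of \cite{aHLRS} and $\beta=1$. The Perron-Frobenius eigenvector $x^\Lambda$ is harmonic. By Lemma~\ref{lem:rec} it is recurrent and spans the harmonic cone. Proposition~\ref{prp:twist} gives $\Per X=\Per\Lambda$, and we may take $U_g=\sum_{\nu\in\Lambda^n}s_{\bar\nu}s_\nu^*$. Since $\phi_{x^\Lambda,\rho}(U_g)=\rho(u_g)$, we recover \cite[Theorem~7.1]{aHLRS}.

Theorem~\ref{thm:main} does not cover graphs with sources or Toeplitz algebras, for which see \cite{C2,ALN}. Nor does it list the harmonic traces. In particular, for self-similar actions it needs none of the hypotheses of \cite{LY}, but its conclusion is less explicit.
\end{rmk}

\section{The centre of the GNS representation}\label{sec:centre}

Let $\tau$ be any nonzero harmonic trace. Write $\Zz$ for the von Neumann algebra of operators on $H$ that commute with left and right multiplication by $\Dd$, and put $\Zz_g=\{T\in\Zz:TH_h\subseteq H_{g+h}\text{ for all }h\}$. By \eqref{eq:KMS} and \eqref{eq:right}, the image of $\Dd$ in $H$ is a Tomita algebra. For such an algebra, the right multiplications generate the commutant of the left multiplications \cite[Theorem~VI.2.2]{Tak}. So $\Zz$ is the centre of the von Neumann algebra generated by $\Oo_X$, and in particular is abelian. We write $P_{m,n}$ for the projection onto $H_{m,n}$.

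\begin{prop}\label{prp:Zg}
The map $T\mapsto P_{m,0}T|_{L^2(X_n)}$ is a linear bijection of $\Zz_g$ onto the harmonic intertwiners of degree $g$.
\end{prop}

We need a lemma, which we will use again in Section~\ref{sec:rec}.

\begin{lem}\label{lem:proj}
For all $p,q,r,s\in\NN^k$, $\mu\in Y_p$, $\lambda\in Y_q$ and $\zeta\in H$, we have
\[
P_{r+p,s+q}(\mu\zeta\lambda^*)=\mu P_{r,s}(\zeta)\lambda^*.
\]
Each $P_{r,s}$ commutes with left and right multiplication by $Y_0$.
\end{lem}

\begin{proof}
The operator $\zeta\mapsto\mu\zeta\lambda^*$ maps $H_{r,s}$ into $H_{r+p,s+q}$. Its adjoint $\zeta\mapsto\mu^*\zeta\Delta(\lambda)$ maps $H_{r+p,s+q}$ into $H_{r,s}$. So it intertwines the two projections. The last assertion holds because $H_{r,s}$ is invariant under a self-adjoint family of multiplications.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:Zg}]
Recall that \eqref{eq:harm} says that $P_{m,0}\theta^{p,p}\xi=\theta\xi$. Let $T\in\Zz_g$ have compression $\theta$. By Lemma~\ref{lem:proj}, $\theta$ is an intertwiner and
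\[
\theta^{p,r}=P_{m+p,r}T\quad\text{on }H_{n+p,r}.
\]
Since $P_{m,0}\le P_{m+p,p}$, it follows that $\theta$ is harmonic. It also follows that
\begin{equation}\label{eq:limit}
Ta=\lim_{q\to\infty}\theta^{p+q,r+q}a\quad\text{for }a\in\Dd_{n+p,r}.
\end{equation}
Every homogeneous element lies in some $\Dd_{n+p,r}$, so $\theta$ determines $T$.

Conversely, let $\theta$ be harmonic. For $a=\mu\xi\lambda^*\in\Dd_{n+p,r}$ and $q=e_i$, Lemma~\ref{lem:proj} gives
\[
P_{m+p,r}\theta^{p+q,r+q}a=P_{m+p,r}\big(\mu\theta^{q,q}(\xi)\lambda^*\big)=\mu\theta(\xi)\lambda^*=\theta^{p,r}a.
\]
By induction the outer terms agree for all $q\in\NN^k$. So the net in \eqref{eq:limit} is a martingale for the increasing projections $P_{m+p+q,r+q}$. It is bounded by $\|\theta\|\,\|a\|_2$, and hence converges. Thus \eqref{eq:limit} defines a bounded operator $T$ of degree $g$ with compression $\theta$. For $\mu\in Y_q$, the definition of the amplifications gives
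\begin{align*}
\theta^{p+q,r}(\mu a)&=\mu\,\theta^{p,r}(a),&\theta^{p,r}(\mu^*a)&=\mu^*\theta^{p+q,r}(a),\\
\theta^{p,r+q}(a\mu^*)&=\theta^{p,r}(a)\mu^*,&\theta^{p,r}(a\mu)&=\theta^{p,r+q}(a)\mu,
\end{align*}
for $a$ in the domain of the right-hand side. Passing to the limit shows that $T\in\Zz$.
\end{proof}

\section{A formula for KMS weights}\label{sec:formula}

For $T\in\Zz$ and $a\in f\Dd f$, put $\omega^T(a)=\langle f,Ta\rangle$. This does not depend on $f$, and $\omega^T(a^*b)=\langle a,Tb\rangle$. By \eqref{eq:right}, $\omega^T$ is a KMS functional. Since $\omega^T(a)=\langle f,aTf\rangle$, it is a KMS weight exactly when $T\ge0$.

Conversely, suppose that $\phi$ is a KMS functional with $|\phi(a^*b)|\le\|a\|_2\|b\|_2$, and define $T$ by $\langle a,Tb\rangle=\phi(a^*b)$. Then $T$ commutes with left multiplications. It commutes with right multiplications because
\[
\langle a,(Tb)c\rangle=\phi(\Delta^{-1}(c)a^*b)=\phi(a^*bc)=\langle a,T(bc)\rangle.
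\]
So $T\in\Zz$ and $\phi=\omega^T$. Moreover, $T\in\Zz_g$ exactly when $\omega^T$ is supported on $\Dd_{-g}$. Let $w_N(g)=\prod_i\max(0,1-|g_i|/N)$ be the Fej\'er coefficients.

\begin{lem}\label{lem:fourier}
Given $T_g\in\Zz_g$ for $g\in\ZZ^k$, the functional $\phi=\sum_g\omega^{T_g}$ is a KMS weight if and only if $S_N:=\sum_gw_N(g)T_g\ge0$ for all $N$. The KMS weights that restrict to $\tau$ are exactly those of this form with $T_0=1$.
\end{lem}

\begin{proof}
The functional $\omega^{S_N}$ is the integral of $\phi\circ\gamma_z$ against the Fej\'er kernel. So if $\phi$ is positive, then $S_N\ge0$. If every $S_N\ge0$, then the $\omega^{S_N}$ are positive functionals of the same norm $\phi(f)$ on $f\Oo_Xf$, and they converge to $\phi$ on $\Dd$. So $\phi$ is a KMS weight. If $T_0=1$, it restricts to $\tau$.

Now let $\phi$ be any KMS weight that restricts to $\tau$, and put $\phi_g=\int_{\TT^k}z^g\,\phi\circ\gamma_z\,dz$. Each $\phi_g$ is a KMS functional, and $\phi_0=\omega$ by Proposition~\ref{prp:omega}. Two applications of the Cauchy-Schwarz inequality give
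\[
|\phi_g(a^*b)|\le\int_{\TT^k}\phi(\gamma_z(a^*a))^{1/2}\phi(\gamma_z(b^*b))^{1/2}\,dz\le\|a\|_2\|b\|_2.
\]
So $\phi_g=\omega^{T_g}$ for some $T_g\in\Zz_g$, and $T_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Let $\tau$ be extremal. If $T\in\Zz_0$ and $0\le T\le1$, then $\omega^T$ is a gauge-invariant KMS weight whose trace is dominated by $\tau$. So $\omega^T$ is a multiple of $\omega$, and we deduce that $\Zz_0=\CC1$. Hence each nonzero $\Zz_g$ is spanned by a unitary. By Proposition~\ref{prp:Zg}, $\Per\tau=\{g:\Zz_g\neq0\}$, and this is a subgroup of $\ZZ^k$. Choose unitaries $U_g\in\Zz_g$ for $g$ in a basis of this subgroup. They commute, so they determine a representation $U$.

The associated homomorphism $\pi_U:C^*(\Per\tau)\to\Zz$ is injective, because a vector state given by a unit vector in $H_0$ pulls back to the canonical faithful trace. So by Lemma~\ref{lem:fourier}, the KMS weights that restrict to $\tau$ are the sums $\sum_{g\in\Per\tau}c(g)\omega^{U_g}$ for which $c(0)=1$ and each $w_Nc$ is positive definite on $\Per\tau$. Each $w_N$ is positive definite and $w_N\to1$, so the last condition says that $c$ is positive definite. Equivalently, $c(g)=\rho(u_{-g})$ for a state $\rho$, and then the sum is $\phi_{\tau,\rho}$. The map $\rho\mapsto\phi_{\tau,\rho}$ is affine, continuous and injective on a compact set. This proves~(a).

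Suppose that $\tau$ is extremal and that $\phi_{\tau,\chi}$ is a sum of two nonzero KMS weights. Their traces are nonzero multiples of $\tau$. So (a) and the purity of $\chi$ show that both weights are multiples of $\phi_{\tau,\chi}$.

Conversely, let $\phi=\sum_g\omega^{T_g}$ be an extremal KMS weight with trace $\tau$. Let $\tau_1\le\tau$ be harmonic. Then $\omega_{\tau_1}\le\omega$, so $\omega_{\tau_1}=\omega^T$ for some $T\in\Zz_0$ with $0\le T\le1$. Since $\Zz$ is abelian, $TS_N$ and $(1-T)S_N$ are positive. By Lemma~\ref{lem:fourier}, the families $(TT_g)$ and $((1-T)T_g)$ define KMS weights with sum $\phi$. The first has trace $\tau_1$, so $\tau_1$ is a multiple of $\tau$. Thus $\tau$ is extremal, and (a) gives $\phi=\phi_{\tau,\chi}$ for a pure state $\chi$.
\end{proof}

\section{Recurrence forces exact periodicity}\label{sec:rec}

The spaces $H_{m+p,n+p}$ increase with $p$, because we can insert a frame in the middle of $\xi\eta^*$. But $H_{m+p,n+p}$ is also obtained from $H_{m,n}$ by multiplying by $Y_p$ and $Y_p^*$ on the outside. The next lemma plays these two descriptions against each other.

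\begin{lem}\label{lem:defect}
Let $\tau$ be a nonzero harmonic trace, and let $U\in\Zz_g$ be unitary. There is a subinvariant trace $d\le\tau$ such that $B_pd\to0$ pointwise as $p\to\infty$ and
\[
d(f)=\|Uf-P_{m,n}Uf\|_2^2\quad\text{for every }f.
\]
\end{lem}

\begin{proof}
The operator $R_p=(1-P_{m+p,n+p})U$ commutes with left and right multiplication by $Y_0$. So there is a functional $d_p$ on $Y_0$ such that $d_p(a)=\langle R_pf,R_pa\rangle$ for $a\in fAf$, and it satisfies $d_p(a^*b)=\langle R_pa,R_pb\rangle$. It is positive and dominated by $\tau$. It is a trace because
\[
d_p(ab)=\langle R_pf,(R_pa)b\rangle=\langle R_pb^*,R_pa\rangle=d_p(ba).
\]
The spaces $H_{m+p,n+p}$ increase and have dense union in $H_g$, so $d_p$ decreases to $0$. It therefore suffices to prove that $d:=d_0$ satisfies $B_pd=d_p$.

Let $a\in fAf$, let $\Ff$ be a frame of degree $p$ for $f$, and choose $f'$ such that $\mu f'=\mu$ for all $\mu\in\Ff$. Then $Ua=\sum_\mu a\mu(Uf')\mu^*$, and Lemma~\ref{lem:proj} gives $R_pa=\sum_\mu a\mu(R_0f')\mu^*$. Using \eqref{eq:right}, we obtain
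\[
d_p(a)=\langle Uf,R_pa\rangle=\sum_\mu\big\langle U(\mu^*a^*\Delta(\mu)),R_0f'\big\rangle=\sum_\mu d(\Delta(\mu)^*a\mu).
\]
Since $\Delta(\mu)^*a\mu=\mu^*Da\mu=\mu^*a\Delta(\mu)$, this is $(B_pd)(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Exact intertwiners are harmonic, which gives one implication. Let $g\in\Per\tau$, and apply Lemma~\ref{lem:defect} to $U=U_g$. By recurrence $B_pd=d$ for all $p$, so $d=0$. Thus $Uf\in H_{m,n}$ for all $f$, and for $\xi\in fY_n$ we have $U\xi=(Uf)\xi\in L^2(X_m)$. The same argument applies to $U^*$. So $U$ restricts to a unitary intertwiner $\theta:L^2(X_n)\to L^2(X_m)$. Both $\id_p\otimes\theta$ and $\theta\otimes\id_p$ are restrictions of $U$, so $\theta$ is exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
It suffices to show that $\Per\psi\subseteq\Per X$. For then Proposition~\ref{prp:central} provides central unitary multipliers in each degree $g\in\Per\psi$, and we can use these to define $U$ on a basis. Since $\psi$ is strictly positive, the recurrent case follows from~(c).

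Suppose that the symmetries have finitely many orbits. Let $g\in\Per\psi$, let $d$ be the vector that Lemma~\ref{lem:defect} associates to $U=U_g$, and put $\theta_v=P_{m,n}U1_v$. The space $1_v\Dd_{m,n}1_v$ is finite-dimensional and $\omega$ is faithful on $\Dd$, so we may regard $\theta_v$ as an element of this space. For $\mu\in X_p(v,w)$ we have $(U1_v)\mu=\mu(U1_w)$. So \eqref{eq:right} gives
\begin{equation}\label{eq:approx}
\|\theta_v\|_2^2=\psi(v)-d(v),\qquad\|\theta_v\mu-\mu\theta_w\|_2\le C_\mu\big(d(v)^{1/2}+d(w)^{1/2}\big),
\end{equation}
where $C_\mu=\max(\|\mu\|,\|\Delta^{-1/2}(\mu)\|)$.

Each $(B_pd)(v)/\psi(v)$ is a convex combination of values of $d/\psi$, so $\inf d/\psi=0$. Since there are finitely many orbits, there are a vertex $o$ and symmetries $\Gamma_j$ such that $(d/\psi)(\Gamma_jo)\to0$. Put
\[
\psi_j(w)=\frac{\psi(\Gamma_jw)}{\psi(\Gamma_jo)},\qquad d_j(w)=\frac{d(\Gamma_jw)}{\psi(\Gamma_jo)},\qquad\theta_{j,w}=\Gamma_j^{-1}(\theta_{\Gamma_jw}).
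\]
Then $\psi_j$ is harmonic, $d_j$ is subinvariant, and $\omega_\psi\circ\Gamma_j=\psi(\Gamma_jo)\omega_{\psi_j}$. So \eqref{eq:approx} holds for $\psi_j$, $d_j$ and $\theta_j$, with the same constants and with the norm defined by $\omega_{\psi_j}$.

Given $w$, choose $p,q$ such that $B_p(w,o)$ and $B_q(o,w)$ are nonzero. Then
\[
B_p(w,o)\le\psi_j(w)\le B_q(o,w)^{-1}\quad\text{and}\quad d_j(w)\le B_q(o,w)^{-1}d_j(o)\to0.
\]
Along a subsequence, $\psi_j$ converges pointwise to a strictly positive $\psi'$, which is harmonic because the $B_i$ have finite rows. On each finite-dimensional subspace of $\Dd$, the norms for $\omega_{\psi_j}$ converge to the norm for $\omega_{\psi'}$. So along a further subsequence each $\theta_{j,w}$ converges to some $\theta'_w$. By \eqref{eq:approx}, $\theta'_o$ has norm $1$ and $(\theta'_w)$ satisfies \eqref{eq:central}. Proposition~\ref{prp:central} now gives $g\in\Per X$.
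\end{proof}

\section{Consequences of the main theorem}\label{sec:cons}

\subsection*{A question of Afsar and Sims}

\begin{thm}\label{thm:simple}
Let $X$ be discrete and strongly connected, and suppose that there is a nonzero recurrent harmonic vector $\psi$. Then every KMS weight restricts to a multiple of $\psi$. For each vertex $v$, the map
\[
\phi\mapsto\psi(v)^{-1}\phi\big(\pi_U(\,\cdot\,)1_v\big)
\]
is an affine homeomorphism from the KMS weights that restrict to $\psi$ onto the state space of $C^*(\Per X)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Per X=\{0\}$;
\item[(ii)] $\Oo_X$ is simple;
\item[(iii)] there is only one nonzero KMS weight, up to scalars.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:rec}, $\psi$ spans the harmonic cone. Take the $U_g$ to be central multipliers, as in Theorem~\ref{thm:main}(d). Then $\phi_{\psi,\rho}(U_g1_v)=\rho(u_g)\psi(v)$. So the first two assertions, and the equivalence of (i) and (iii), follow from Theorem~\ref{thm:main}(a). A simple $C^*$-algebra has no nonscalar central multipliers, so (ii) implies (i).

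Assume (iii), and let $I$ be a proper ideal. By strong connectivity, $I$ contains no $1_v$. Let $K$ be the set of families $(\phi_v)$ in which $\phi_v$ is a positive functional on $1_v\Oo_X1_v$ that vanishes on $1_vI1_v$ and has norm $\psi(v)$. This set is nonempty, compact and convex. Define
\[
(\Psi_p\phi)_v(a)=\sum_w\sum_\mu\phi_w(\mu^*a\Delta(\mu)),
\]
where $\mu$ runs through an orthonormal basis of $X_p(v,w)$. This does not depend on the bases, so $\Psi_p\Psi_q=\Psi_{p+q}$. Choosing bases of eigenvectors for $\Delta$ shows that $\Psi_pK\subseteq K$. By the Markov-Kakutani theorem, the $\Psi_p$ have a common fixed point. Put $\phi(a)=\sum_v\phi_v(1_va1_v)$. For $\mu\in X_p(v,w)$ and $b\in1_w\Dd1_v$, the fixed-point equation at $a=\mu b$ says that $\phi(\mu b)=\phi(b\Delta(\mu))$. As in Proposition~\ref{prp:omega}, it follows that $\phi$ is a KMS weight. By (iii), $\phi=\omega_\psi$.

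It remains to see that $\omega_\psi$ is faithful on $1_v\Oo_X1_v$, for then every $1_vI1_v$ is zero and $I=0$. Averaging over $\gamma$ is faithful, so it suffices to consider the AF algebra $\overline{1_v\Dd_01_v}$. By \eqref{eq:right}, the null space of $\omega_\psi$ there is a closed two-sided ideal. It meets each $1_v\Dd_{p,p}1_v$ trivially, so it is zero.
\end{proof}

In this theorem, KMS states exist exactly when $\psi$ is summable. When $V$ is finite, recurrence is automatic by Lemma~\ref{lem:rec}. We therefore obtain the following answer to the question posed in \cite{AS}.

\begin{cor}
Let $\Lambda$ be a finite strongly connected $k$-graph, and let $c$ be a $\TT$-valued $2$-cocycle on $\Lambda$. For the preferred dynamics, the KMS$_1$ simplex of $C^*(\Lambda,c)$ is affinely homeomorphic to the state space of $C^*(G)$, where $G$ is the group of $g\in\Per\Lambda$ for which \eqref{eq:b} has a solution. There is a unique KMS$_1$ state if and only if $C^*(\Lambda,c)$ is simple.
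\end{cor}

\subsection*{Graphs that are not strongly connected}

The next result computes every group $\Per\psi$ when $V$ is finite. For untwisted finite $k$-graphs and subgroups of the gauge action, the KMS states were found by Christensen \cite{C1}.

\begin{cor}
Let $X$ be discrete, and let $\psi$ be an extremal harmonic vector with support $S$. Suppose that $\emptyset\ne C\subseteq S$ satisfies
\begin{equation}\label{eq:closed}
v\in C,\ w\in S,\ X_p(v,w)\neq0\quad\Longrightarrow\quad w\in C,
\end{equation}
that the system $X_C=(1_CX_p1_C)$ is strongly connected, and that $\psi|_C$ is recurrent for $X_C$. Then $\Per\psi=\Per X_C$. If $V$ is finite, such a set $C$ always exists.
\end{cor}

\begin{proof}
If $w\in S$ and $X_p(v,w)\ne0$, then $v\in S$. So $X_S$ is a regular product system, and it has the same harmonic intertwiners as $X$. Thus we may assume that $S=V$. Then $1_CX_p=1_CX_p1_C$, and $\psi|_C$ is harmonic for $X_C$. If $V$ is finite, a minimal nonempty set satisfying \eqref{eq:closed} is strongly connected, and Lemma~\ref{lem:rec} gives recurrence.

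Let $g\in\Per\psi$. The vector $d$ of Lemma~\ref{lem:defect} restricts to a subinvariant vector for $X_C$, so by recurrence $d|_C=0$. Hence $\theta_v:=U_g1_v$ belongs to $1_v\Dd_{m,n}1_v$ for $v\in C$. These elements are nonzero and satisfy \eqref{eq:central}, so $g\in\Per X_C$.

Conversely, let $g\in\Per X_C$, and choose unitaries $\theta_w\in1_w\Dd_{m,n}1_w$, for $w\in C$, that satisfy \eqref{eq:central}. Let $W_p$ be left multiplication on $H$ by $\sum\mu\theta_w\mu^*$, where the sum is over $v\in V$, $w\in C$ and $\mu$ in an orthonormal basis of $X_p(v,w)$. Each $W_p$ is a partial isometry, and its initial projection $Q_p=\sum\mu\mu^*$ increases with $p$. For $\mu\in Y_p$ we have $W_{p+q}\mu=\mu W_q$ and $\mu^*W_{p+q}=W_q\mu^*$. Equation~\eqref{eq:central} gives $W_q1_C=W_0$, and hence $W_{p+q}Q_p=W_p$. So $W_p$ converges strongly to a nonzero element of $\Zz_g$, and $g\in\Per\psi$ by Proposition~\ref{prp:Zg}.
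\end{proof}

\subsection*{Transient graphs}

Theorem~\ref{thm:main}(d) applies to many transient graphs. For example, let $\Lambda$ be a strongly connected regular covering of a finite $k$-graph, and let $\alpha$ be a subgroup of the gauge action. The deck transformations are symmetries. So the extremal KMS weights of $C^*(\Lambda)$ are indexed by the extremal harmonic vectors and the characters of $\Per\Lambda$. One might hope that this holds for every strongly connected $k$-graph. It does not.

\begin{prop}\label{prp:example}
There is a strongly connected, locally finite $2$-graph $\Lambda$ such that $\Per\Lambda=\{0\}$ and $C^*(\Lambda)$ is simple, and which has the following property. Let $\alpha_x=\gamma_{(e^{ix},e^{ix})}$, and let $t_c\approx1.85$ be the positive root of $t^4=2t+8$. Then $C^*(\Lambda)$ has KMS$_\beta$ states exactly when $\ln t_c\le\beta<\ln4$. There is only one at $\beta=\ln t_c$. For $\ln t_c<\beta<\ln4$, the KMS$_\beta$ simplex is affinely homeomorphic to the state space of $C(\TT)$, and all its members agree on the vertex projections.
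\end{prop}

\begin{proof}
Let $E$ be the directed graph with vertex set $\ZZ$ and the following edges. There are \emph{steps} with range $j$ and source $j+1$: one if $j<0$, and four if $j\ge0$. For $j\ge0$ there are also $2^{j+1}$ \emph{jumps} with range $j$ and source $-3j-2$. Then $E$ is strongly connected and locally finite. Let $\kappa$ be an automorphism of $E$ that fixes the vertices and steps, and permutes the jumps with range $j$ in a single cycle, for each $j$. Let $\Lambda$ be the $2$-graph with a blue edge $e$ and a red edge $\tilde e$ for each $e\in E^1$, and with factorisation rules
\[
e\,\tilde h=\widetilde{\kappa e}\;h\quad\text{whenever }s(e)=r(h).
\]

These rules show that if $x\in\Lambda^\infty$ has blue row $h_1h_2\cdots$, then $\sigma^{e_2}(x)$ has blue row $(\kappa h_2)(\kappa h_3)\cdots$. Every infinite path in $E$ occurs as a blue row. Suppose that $\sigma^p=\sigma^q$. A path consisting of steps gives $p_1+p_2=q_1+q_2$, and then $\kappa^{p_2}=\kappa^{q_2}$. Since $\kappa$ has infinite order, $p=q$. So $\Per X=\Per\Lambda=\{0\}$.

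Put $t=e^\beta$. Both $B_i$ equal $t^{-1}$ times the vertex matrix of $E$. A nonzero harmonic vector is strictly positive, and we normalise it so that $\psi(0)=1$. The equations at negative vertices say that $\psi(j)=t^j$ for $j<0$. In terms of $z_j=(4/t)^j\psi(j)$, the remaining equations are
\begin{equation}\label{eq:z}
z_j=z_{j+1}+2t^{-3}(8t^{-4})^j\quad\text{for }j\ge0.
\end{equation}
Let $F=\sum_{j\ge0}2t^{-3}(8t^{-4})^j$, which is $2t/(t^4-8)$ when it converges. There is a nonnegative solution exactly when $F\le1$, that is, when $t\ge t_c$. It is unique, and hence extremal. Since $z_j$ decreases from $1$ to $1-F$, it is summable exactly when $t<4$.

Suppose that $t=t_c$, so that $F=1$, and let $y$ be subinvariant. The same computation with inequalities gives $y(j)\ge t^jy(0)$ for $j<0$. Summing the analogue of \eqref{eq:z} from $j$ to infinity gives $y(j)\ge\psi(j)y(0)$ for $j\ge0$. So $y-y(0)\psi$ is subinvariant and vanishes at $0$, and therefore is zero. Thus $\psi$ is recurrent. By Theorem~\ref{thm:simple}, $C^*(\Lambda)$ is simple and has a unique KMS state at this temperature.

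Now suppose that $t>t_c$. Put $y(j)=(1-F)t^j$ for $j<0$ and $y(j)=(1-F)(t/4)^j$ for $j\ge0$. Then $0<y\le\psi$. The edges fixed by $\kappa$ are the steps, so
\begin{equation}\label{eq:y}
y(j)=t^{-1}\sum_{h\in jE^1,\ \kappa h=h}y(s(h))\quad\text{for all }j\in\ZZ.
\end{equation}
With $\ell=y/\psi$, define a nonzero intertwiner of degree $(1,-1)$ by $\theta(s_{\widetilde{\kappa e}})=\ell(s(e))s_e$. We check \eqref{eq:harm} for $\xi=s_{\widetilde{\kappa e}}$ and $\eta=s_{e'}$. The left-hand side is $\delta_{e,e'}y(s(e))$. For $h\in s(e)E^1$, the factorisation rules give
\[
(\id_{e_1}\otimes\theta)(\xi s_h)=\ell(s(h))\,s_es_{\kappa^{-1}h},\qquad
(\id_{e_2}\otimes\theta)(\xi s_{\tilde h})=\ell(s(h))\,s_es_{\widetilde{\kappa^{-1}h}}.
\]
Pair these with $t^{-1}s_{e'}s_h$ and $t^{-1}s_{e'}s_{\tilde h}$ respectively, and sum over $h$. In both cases we get $\delta_{e,e'}$ times the right-hand side of \eqref{eq:y} at $j=s(e)$. So $\theta$ is harmonic, and $(1,-1)\in\Per\psi$.

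On the other hand, $\Delta$ acts on $\Dd_g$ as the scalar $t^{-g_1-g_2}$. So every KMS weight vanishes on $\Dd_g$ unless $g_1+g_2=0$. Theorem~\ref{thm:main}(a) now gives $\Per\psi=\ZZ(1,-1)$ and the stated description of the simplex.
\end{proof}

Thus for this graph the conclusion of \cite[Theorem~7.1]{aHLRS} holds at the recurrent temperature, and fails at every other temperature that admits a KMS state. We do not have a graph-theoretic condition that is both necessary and sufficient for $\Per\psi=\Per\Lambda$.

\section{The groupoid model}\label{sec:gpd}

Suppose that $X$ comes from an untwisted $k$-graph $\Lambda$, and that $\alpha$ is a subgroup of the gauge action. A harmonic vector $\psi$ determines a quasi-invariant measure $M_\psi$ on the unit space $\Lambda^\infty$ of the path groupoid. Building on \cite{N}, Christensen showed that for extremal $\psi$ the isotropy group is $M_\psi$-almost everywhere equal to a fixed subgroup of $\ZZ^k$, and that the characters of this subgroup index the extremal KMS weights over $M_\psi$ \cite{C1,C3}. In this setting, parts (a) and (b) of Theorem~\ref{thm:main} are another form of his result. The two subgroups agree, since each is the annihilator of the stabiliser in $\TT^k$ of an extremal weight over $\psi$.

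Theorem~\ref{thm:main}(d) therefore says that the isotropy is $\Per\Lambda$ almost everywhere when $\Lambda$ is strongly connected and either recurrent or finite modulo symmetries. For finite graphs this is \cite[Proposition~8.2]{aHLRS}. In Proposition~\ref{prp:example} the groupoid is minimal and effective, but for $t>t_c$ almost every path has isotropy $\ZZ(1,-1)$. Such a path makes only finitely many jumps, and so eventually stops seeing the edges that make $\Lambda$ aperiodic.

\end{document}
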